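\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title{The Limit Law of Log-Periodic Fits to First Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the large-sample distribution of the least-squares fit of the Sornette-Johansen specification to the first differences of a price series. The test statistic has a Gumbel limit with explicit constants. The fitted exponent tends to $1/2$, and the fitted critical time falls just after the end of the data. The same law holds for random walks, for GARCH processes, and for a class of genuinely log-periodic prices.
\end{abstract}

In Refs.~\cite{F1,F2}, Feigenbaum tested the crash model of Johansen \emph{et al} \cite{JLS} by fitting its log-periodic specification to the first differences of the log of the S\&P 500. For 1980-1986 the log-periodic term was no more significant than in a small Monte Carlo sample of Gaussian random walks. Sornette and Johansen (SJ) objected that only one data-generating process (DGP) had been tried \cite{SJ01}. Feigenbaum replied that other DGPs resembling a random walk could be expected to behave similarly. As far as we know, this expectation has not been proved, nor has the distribution being simulated ever been derived. We do both here, in the large-sample limit.

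We make four points. First, with $n$ observations, the $F$-type statistic of the best fit is $2\ln\ln n+9\ln\ln\ln n$ plus an explicit constant plus a Gumbel variable. Second, the fitted parameters have a joint limit law, under which noise yields an exponent near $1/2$ and a forecast of an imminent crash. Third, these laws are the same for all uncorrelated, stationary, geometrically mixing DGPs with slightly more than two moments. Finally, they persist when a log-periodic trend of fixed strength is really present.

Spurious log-periodicity has mostly been studied by simulation \cite{Huang,ZS,JAS}. The closest analytic result we know is van Bothmer's \cite{vB}. He found the exact distribution of a periodogram for random-walk noise at a given frequency and critical time, but calibrated the search over frequencies numerically. Other authors have compared models by Bayesian methods \cite{CF}, documented the instability of the fits \cite{BCP}, or built likelihood intervals for the critical time \cite{FDS}. None of these gives the law of the fit after its nonlinear parameters have been optimized.

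Those parameters are unidentified under the null, as in Davies \cite{Davies}, and here their effective range grows with $n$. The resulting limit is of the type found by Darling and Erd\H{o}s \cite{DE}. Our proof adapts Pickands' local analysis of high peaks \cite{Pickands}, as used for scan statistics in \cite{Kab,SAC}. It also needs a truncation familiar from Derrida's generalized random energy model \cite{Derrida}, because the power-law regressor is shared by all frequencies.

\section{The First-Difference Regression}\label{setup}

Let the price $p(t)$ be observed on trading days $t=0,\dots,n$. Write $\tau=t_c-t$ and $q=(\tau/\Delta_t)^{2\beta}$. The specification of \cite{SJ97} uses $f_1=\tau^\beta(1+q)^{-1/2}$ and $f_2=\operatorname{Re}(e^{\im\phi}F)$, where
\[
F=f_1\exp\Big\{\im\Big[\omega\ln\tau+\frac{\Delta_\omega}{2\beta}\ln(1+q)\Big]\Big\}.
\]
The regression is
\begin{equation}\label{reg}
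\Delta\ln p=A+B\,\Delta f_1+C\,\Delta f_2+\text{noise}.
\end{equation}
Since time is counted in trading days, the calendar dummies of \cite{F2} do not appear.

Let $\delta=t_c-n$. Fix $0<\beta_1<\frac12<\beta_2<1$ and $0<\omega_1<\omega_2$. By the best fit we mean a global least-squares minimum over $A,B,C,\phi$ and
\begin{equation}\label{range}
\beta\in[\beta_1,\beta_2],\qquad \omega,\ \omega+\Delta_\omega\in[\omega_1,\omega_2],\qquad 1\le\delta\le n .
\end{equation}
We treat two cases, labelled by $d$. For $d=2$, the case of \cite{F1,F2}, $\Delta_t$ is also fitted, over $[\delta,\infty]$. For $d=1$ we set $\Delta_t=\infty$, which gives the ordinary log-periodic power law.

Let $T_B$ and $T_C$ be the usual $T$ statistics, computed with the nonlinear parameters held at their fitted values. Let
\[
R=n\,(\mathrm{RSS}_0-\mathrm{RSS})/\mathrm{RSS},
\]
where $\mathrm{RSS}$ and $\mathrm{RSS}_0$ are the residual sums of squares of the best fit and of a constant.

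Number the first differences backwards, $x_m=\ln p(n+1-m)-\ln p(n-m)$, and let $s_n^2$ be their sample variance. Our only assumption on the DGP is the following. There are constants $\mu_n$, $\sigma_n>0$ and $\kappa\in(0,\frac12]$, and for each $n$ a standard Brownian motion $W$ on a suitable probability space, such that $D_m=\sigma_n^{-1}\sum_{l\le m}(x_l-\mu_n)-W(m)$ satisfies
\begin{equation}\label{dgp}
\max_{m\le n}\frac{|D_m|}{\sqrt m\,[m^{-\kappa}+(m/n)^\kappa]}=O_p(1),
\qquad
\frac{s_n^2}{\sigma_n^2}=1+o_p\Big(\frac1{\ln\ln n}\Big).
\end{equation}
Two classes of examples concern us.

\emph{Noise.} Suppose the first differences are strictly stationary, nondegenerate and uncorrelated, have a moment of order $2+\epsilon$, and are strongly mixing at a geometric rate. Theorem 4 of Kuelbs and Philipp \cite{KP} implies that the centered partial sums of such a sequence can be coupled to a Brownian motion with almost sure error $O(m^{1/2-\kappa})$, for some $\kappa>0$. Applied to the time-reversed sequence, this gives the first part of (\ref{dgp}). For the second part, truncate $x_m^2$ at $n^{1/4}$. The truncated average has variance $O(n^{-1/2})$ by mixing, and the remainder has mean $O(n^{-\epsilon/8})$. This class contains all random walks with $2+\epsilon$ moments. It also contains the stationary GARCH(1,1) processes with Gaussian or Student innovations that have such a moment, since these mix geometrically \cite{FZ}.

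\emph{Log-periodic trends.} Sample a fixed calendar window $[0,1]$ at intervals $1/n$. Let the first differences be noise of the preceding kind, scaled by $n^{-1/2}$, plus the increments of a fixed trend $f=B_0f_1+C_0f_2$. Assume that the true critical time exceeds $1$, or that it equals $1$ and the true exponent exceeds $\frac12$. Then $f'$ is square integrable, and $|f(1)-f(1-m/n)|=O((m/n)^{1/2+\kappa})$ for some $\kappa>0$. The trend adds $O(\sqrt m\,(m/n)^\kappa)$ to $D_m$ and $O(n^{-1/2})$ to $s_n/\sigma_n$, so (\ref{dgp}) still holds.

\section{The Distribution of the Best Fit}\label{result}

Put $L=\ln n$ and $c_n=2\ln L+(2d+5)\ln\ln L+2\ln K_d$, where
\[
K_1=\frac{3(\omega_2-\omega_1)}{16\sqrt\pi},\qquad
K_2=\frac{(\pi^2-6)(\omega_2-\omega_1)}{48\sqrt\pi}.
\]

\begin{theorem}
Assume (\ref{dgp}). As $n\to\infty$, $T_B^2+T_C^2=R+o_p(1)$ and
\[
\Big(R-c_n,\ \frac{\ln\hat\delta}{L},\ \hat\omega,\ \frac{-\ln|\hat\beta-\frac12|}{\ln L},\ \frac{T_B}{\sqrt R}\Big)
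\]
converges in distribution to $(\Xi,U,\Omega,a,z)$. Here $\Xi$, $U$, $\Omega$ and the pair $(a,z)$ are independent, $P(\Xi\le x)=\exp(-e^{-x/2})$, $U$ is uniform on $[0,1]$, and $\Omega$ is uniform on $[\omega_1,\omega_2]$. The pair $(a,z)$ has density
\[
\frac{8}{3\pi}\sqrt{1-z^2}\qquad\text{on}\quad 0<a<1-z^2 .
\]
For $d=1$, $P(\hat\beta<\frac12)\to1$. For $d=2$, $(\frac12-\hat\beta)\ln(\hat\Delta_t/\hat\delta)$ converges jointly with the above to a further independent variable $b$ with density
\[
\frac{9}{2(\pi^2-6)}\Big(\frac1{\sinh^2b}-\frac{b^2}{\sinh^4b}\Big),\qquad b\in\mathbb R .
\]
\end{theorem}

We draw the consequences before giving the proof.

The test that rejects when $R>c_n-2\ln[-\ln(1-\alpha)]$ has asymptotic size $\alpha$ for every DGP in our noise class. The Gaussian random walk has the same limit as all the others, so in large samples nothing is lost by simulating it alone. By contrast, any fixed critical value for $T_B$ or $T_C$ is exceeded in magnitude with probability tending to one.

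The two statistics do not grow equally. The density of $z$ is $\frac8{3\pi}(1-z^2)^{3/2}$, so $T_B^2/(T_B^2+T_C^2)$ has a Beta$(\frac12,\frac52)$ limit, with mean $\frac16$. A strong oscillation accompanied by a weaker power law is therefore the typical output of noise.

The nonlinear estimates also look meaningful when they are not. We have $\hat\beta\to\frac12$ and $(\hat t_c-n)/n\to0$ in probability. In the truncated sample of \cite{F1}, the fit had $\hat\beta=0.497$ and a critical time fourteen days after the last observation. In the full sample it had $\hat\beta=0.590$ and a critical time seven days after. This agreement is only suggestive, since those fits came from a local search and $\ln\ln n$ was about $2$.

The theorem also calibrates a common filter. For $d=1$, van Bothmer and Meister \cite{BM} observed that a nonnegative crash hazard requires $-\beta B\ge|C|\sqrt{\beta^2+\omega^2}$. At the best fit, the norms of $\Delta f_1$ and $\Delta f_2$ are asymptotically in the ratio $\beta:\sqrt{(\beta^2+\omega^2)/2}$, by the approximations of Section \ref{logtime}. The condition thus becomes $-T_B\ge\sqrt2\,|T_C|$, or $z\le-\sqrt{2/3}$. Its limiting probability is
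\[
\frac1\pi\Big(\arcsin\frac1{\sqrt3}-\frac{11\sqrt2}{27}\Big)\approx0.0125 .
\]

Lastly, all of this applies to the log-periodic trends of Section \ref{setup}, however large the fixed amplitudes $B_0$ and $C_0$ may be. Against them the test has asymptotic power exactly equal to its size, and $\hat\beta$ tends to $\frac12$ whatever the true exponent is.

\section{The Regressors in Logarithmic Time}\label{logtime}

We now reduce the regression to a simpler Gaussian field. Rescale so that $\mu_n=0$ and $\sigma_n=1$. Fix a real $x_0$, define $u>0$ by $u^2=c_n+x_0$, and let $G(u)=P(\chi_3^2>u^2)\sim\sqrt{2/\pi}\,ue^{-u^2/2}$. Then
\begin{equation}\label{count}
L\ln L\;u^{2d+2}G(u)\asymp1 .
\end{equation}
The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$ or on the point in parameter space, and $c$ denotes a small positive constant.

Let $r\in[0,n]$ be the time before the end of the sample, so that $\tau=\delta+r$. Put $g_1=\beta^{-1}\,df_1/d\tau$ and $g_2=(\beta+\im\omega)^{-1}\,dF/d\tau$. Identify $\mathbb R^n$ with the step functions in $L^2(0,n)$, and let $\Pi$ average over unit intervals. Fitting $C$ and $\phi$ amounts to fitting two linear coefficients \cite{FS}. So the regression projects the data on the span of $1$, $\Pi g_1$, $\Pi\operatorname{Re}g_2$ and $\Pi\operatorname{Im}g_2$. Let $E_\theta$ be the orthogonal complement of $1$ in this span, and $P_\theta$ the projection on it. The best fit maximizes $|P_\theta x|$ over $\theta=(v,w,\gamma,\omega,\Delta_\omega)$, where
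\[
v=\ln\delta,\qquad w=\ln\Delta_t,\qquad \gamma=\tfrac12-\beta .
\]

With $y=\ln r$, the map $g\mapsto k(y)=e^{y/2}g(e^y)$ is an isometry onto $L^2(-\infty,L)$. It sends $g_1$ and $g_2$ to
\begin{equation}\label{kernels}
\begin{split}
k_1&=e^{y/2}\tau^{\beta-1}(1+q)^{-3/2},\\
k_2&=k_1\,\tau^{\im\omega}(1+q)^{\im\Delta_\omega/2\beta}\,
\frac{\beta+\im\omega+\im(\omega+\Delta_\omega)q}{\beta+\im\omega},
\end{split}
\end{equation}
where $\tau=e^v+e^y$. By (\ref{range}), the last fraction has modulus $\asymp1+q$.

Let $w_*=\min(w,L)$. Let $\Psi(y)$ equal $e^{-\gamma y}$ on $[v,w_*]$, and continue it outside this window with exponential decay at rate $\frac12$. Then $|k_2|\asymp\Psi$ and $|k_1|\lesssim\Psi$, with $|k_1|\asymp\Psi$ for $y\le w_*$. Define the \emph{width}
\[
\ell=\min(1+w_*-v,\ 1/|\gamma|).
\]
The \emph{near edge} $y_0$ is $v$ if $\gamma\ge0$ and $w_*$ otherwise. The other end of the window is the \emph{far edge}, and we put $j=\lfloor(w_*-v)/\ell\rfloor$. We have $\|k_1\|\asymp\|k_2\|\asymp\|\Psi\|$ and
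\begin{equation}\label{envelope}
\Psi(y)/\|\Psi\|\lesssim\ell^{-1/2}e^{-c|y-y_0|/\ell}.
\end{equation}

\begin{lemma}\label{gram}
For large $n$, real $c_0,c_1$ and complex $c_2$,
\[
\|c_0+c_1\Pi g_1+\operatorname{Re}(c_2\Pi g_2)\|^2\gtrsim c_0^2n+c_1^2\|g_1\|^2+|c_2|^2\|g_2\|^2 .
\]
\end{lemma}

\begin{proof}
Cut $[0,n]$ at integers into pieces on which $\tau$ grows by a factor between $2$ and $6$. Rescale $\tau$ to start at $1$ on a given piece, and normalize each function there. Up to a constant phase in $g_2$, the functions then range over a compact family, provided we admit the rescaled values $\Delta_t=0$ and $\infty$.

In each member of this family, $1$, $g_1$, $\operatorname{Re}g_2$ and $\operatorname{Im}g_2$ are linearly independent. For $\Delta_t>0$ they are analytic in $\tau>0$, with independent leading terms $1$, $\tau^{\beta-1}$, $\tau^{\beta-1\pm\im\omega}$ as $\tau\to0$. For $\Delta_t=0$ they span the same space as $1$, $\tau^{-1-2\beta}$, $\tau^{-1\pm\im(\omega+\Delta_\omega)}$. By compactness the inequality without $\Pi$ holds on each piece, with a uniform constant.

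Applying $\Pi$ causes a relative error $O(1/\tau)$, so the inequality survives on all but a bounded number of initial pieces. The norms on those pieces are bounded by a multiple of the norms on the next one. Summing over pieces finishes the proof.
\end{proof}

We measure the distance between two subspaces by the operator norm of the difference of their projections. A family of subspaces has \emph{size} $N$ if, for every $\epsilon\in(0,1]$, it has an $(\epsilon/u)$-net with at most $N\epsilon^{-6}$ members.

\begin{lemma}\label{size}
Let $I$ be an interval of length $\Lambda\ge\ell_0\ge1$. The $E_\theta$ with $\ell_0\le\ell<2\ell_0$ and $y_0\in I$ form a family of size $\lesssim\Lambda u^{2d+2}$. For $d=2$, those with $j\ge J$ form a family of size $\lesssim\Lambda u^6(e^{-cJ}+1/u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{gram}, and because $\Pi$ is a contraction, it suffices to approximate the normalized $k_1$ and $k_2$ up to scalar factors. Divide the parameters into cells. In a cell, $v$ and $w_*$ lie in intervals of length $c\ell_0$, $\gamma$ and $\omega$ lie in intervals of length $c/\ell_0$, and $\gamma$ has a fixed sign. For each $j$ there are $O(\Lambda)$ cells.

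In a cell, freeze a value of $y_0$ and divide $k_1$ by $\sqrt{\ell_0}\,e^{-\gamma y_0}$ and $k_2$ by $\sqrt{\ell_0}\,e^{(-\gamma+\im\omega)y_0}$. Both then have norm $\asymp1$. Differentiating (\ref{kernels}) multiplies the envelope $\Psi$ by at most a constant times
\[
\begin{array}{ll}
1+|\ln\tau-y_0|+\max(\ln\tau-w,0)&\text{for $\gamma$ and $\omega$,}\\
\min(1,e^{v-y})&\text{for $v$,}\\
\ln(1+q)&\text{for $w$ and $\Delta_\omega$.}
\end{array}
\]
Hence either rescaled kernel satisfies $\|\partial_\gamma k\|+\|\partial_\omega k\|\lesssim\ell$ and
\[
|\partial_vk|\lesssim\ell^{-1/2}\pi_ve^{-c|y-v|},\qquad
|\partial_wk|+|\partial_{\Delta_\omega}k|\lesssim\ell^{-1/2}\pi_we^{-c|y-w|},
\]
where the weight $\pi$ is $1$ at the near edge and $e^{-cj}$ at the far edge.

Integrating these bounds, a shift $\Delta$ of an edge moves $k$ by $\lesssim\ell^{-1/2}\pi\min(\Delta,\sqrt\Delta)$ in norm. Put $\varrho=u\pi/\epsilon$. For accuracy $\epsilon/u$, the edge needs $\lesssim1+\min(\varrho\sqrt\ell,\varrho^2)$ grid points, and $\Delta_\omega$ needs $\lesssim1+\varrho/\sqrt\ell$. So $v$, and likewise the pair $(w,\Delta_\omega)$, needs $\lesssim1+\varrho^2$ points. The range $w>L$ obeys the same bound, because the weight gains a factor $e^{-c(w-L)}$ there. The pair $(\gamma,\omega)$ needs $\lesssim(u/\epsilon)^2$ points.

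For $d=2$ a cell therefore needs
\[
\lesssim(u/\epsilon)^4\,[1+(ue^{-cj}/\epsilon)^2]
\]
points. Once $j$ exceeds a large multiple of $\ln(u/\epsilon)$, the far edge can be moved inward to that value at a cost below $\epsilon/u$. Summing over the remaining $j$ proves both claims for $d=2$.

For $d=1$ and $\gamma\ge0$ the far edge is fixed, so there are $O(\Lambda)$ cells in all, each needing $\lesssim(u/\epsilon)^4$ points. For $d=1$ and $\gamma<0$ the near edge is fixed, and the sum over $j$ loses a factor $(u/\epsilon)^2$.
\end{proof}

The next lemma is a chaining bound of the kind in \cite{Tal}. We write $W_E$ for the projection of a Gaussian white noise on a three-dimensional subspace $E$.

\begin{lemma}\label{chain}
Suppose $|W_E|$ is continuous on a compact family of size $N$, and $u$ is large. Then $P(\max|W_E|\ge u)\lesssim NG(u)$. Moreover, let $h\le\frac12$ and fix a finite $(h/u)$-net. Outside an event of probability $\lesssim hNG(u)$, every $E$ with $|W_E|\ge u$ is within $2h/u$ of a net point $E'$ with $|W_{E'}|\ge(1-4\sqrt h/u^2)|W_E|$.
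\end{lemma}

\begin{proof}
Let $E,E'$ be at distance at most $\Delta$, and let $e$ be the direction of $W_E$. Evaluating the noise at the projection of $e$ on $E'$ gives
\[
|W_{E'}|\ge(1-\Delta^2)|W_E|-\Delta|\xi|,
\]
with $\xi$ standard normal and independent of $W_E$.

Put $h_k=2^{-k}h$. Take $(h_k/u)$-nets, starting with the given one, and link each point of net $k+1$ to a nearest point of net $k$, its parent. Call the link bad if the child's value is at least $u-4/u$ and the parent's is less than $1-\sqrt{h_k}/u^2$ times the child's. This requires $|\xi|\ge1/(2\sqrt{h_k})$. The probability of any bad link is thus
\[
\lesssim\sum_kNh_k^{-6}G(u)e^{-1/(8h_k)}\lesssim hNG(u).
\]
If there is none, follow the links down from net points converging to $E$, using $\sum_k\sqrt{h_k}<4\sqrt h$. This proves the second claim. The first follows by taking $h=\frac12$ and a union bound over the coarsest net.
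\end{proof}

\emph{Removing the DGP.} Let $g$ be $g_1$ or $g_2$, normalized, and let $\bar\Psi=\Psi/\|\Psi\|$. Consecutive values of $\Pi g$ at step $m$ differ by $\lesssim m^{-3/2}\bar\Psi(\ln m)$. Summation by parts and (\ref{dgp}) show that replacing $x$ by the increments of $W$ changes $\langle\Pi g,x\rangle$ by at most
\[
O_p(1)\Big[\bar\Psi(L)+\int_0^L\bar\Psi(y)\big(e^{-\kappa y}+e^{-\kappa(L-y)}\big)dy\Big].
\]
The same bound covers the subtraction of the mean of $\Pi g$. By Lemma \ref{gram} it therefore bounds the change in $|P_\theta x|$, uniformly in $\theta$.

By (\ref{envelope}) the bracket is always $O(1)$. It is $O(L^{-1/8})$ unless $\ell\le L^{1/4}$ and $y_0$ is within $L^{1/2}$ of $0$ or $L$. This exceptional family has size $L^{1/2+o(1)}$, so by Lemma \ref{chain} its Gaussian maximum is below $0.8u$ with probability tending to one. An $O_p(1)$ error cannot raise that to $u$. Elsewhere the error is $o_p(1/u)$. We may therefore suppose that $x$ consists of the increments of $W$.

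\emph{Locating the maximum.} Fix a small $\eta>0$ and a large integer $J$. Cut $[0,L]$ into $\lceil L^{\eta/2}\rceil$ equal \emph{blocks}. Let $\lambda=1/\gamma$ for $d=1$ and $\lambda=w-v$ for $d=2$, and write $\lambda=L^a$ and $b=\gamma\lambda$. The \emph{core} consists of the $\theta$ with
\[
L^\eta\le\lambda\le L^{1-\eta},\qquad |b|\le J,
\]
for which $v$ is at least $L^{1-3\eta/4}$ from every block end. A point outside the core has at least one of three properties:
\begin{enumerate}
\item[(i)] $\ell\notin[2L^\eta,L^{1-\eta}/J]$;
\item[(ii)] $y_0$ is within $2L^{1-3\eta/4}$ of a block end;
\item[(iii)] $d=2$ and $j\ge J$.
\end{enumerate}
By Lemmas \ref{size} and \ref{chain} and Eq.~(\ref{count}), each dyadic range of widths reaches $u$ with probability $\lesssim1/\ln L$. So (i) contributes $O(\eta)+o(1)$. Among the other widths, the same lemmas bound (ii) by $O(L^{-\eta/4})$ and (iii) by $O(e^{-cJ})+o(1)$. Thus
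\begin{equation}\label{outside}
\limsup_n P\big(|P_\theta x|\ge u\text{ somewhere outside the core}\big)\lesssim\eta+e^{-cJ}.
\end{equation}
From now on constants may depend on $\eta$ and $J$.

\emph{Simplifying the kernels.} In the core, let $\psi$ be the unit vector proportional to $e^{-\gamma y}1_{[v,w]}(y)$. For $d=1$ we take $w$ here to be the right end of the block containing $v$, which cuts off a tail of mass at most $\exp(-2L^{\eta/4})$. In both cases $\psi$ is supported in one block.

By (\ref{kernels}), the normalized $k_1$ and $k_2$ are within $O(\lambda^{-1/2})$ of $\psi$ and $\psi e^{\im\omega y}$. The effects of $\Pi$ and of the constant regressor are smaller still. The Fourier transform of $\psi$ at frequency $\nu$ is $O(\lambda^{-1/2}/|\nu|)$. Hence $\psi$, $\sqrt2\psi\cos\omega y$ and $\sqrt2\psi\sin\omega y$ are orthonormal up to $O(1/\lambda)$.

Let $\tilde W$ be the white noise in $y$ induced by $W$, extended to the whole line, and let $W_1,W_2,W_3$ be independent white noises. Let $Q_0$ and $Q_+$ project on the frequencies $|\nu|<\omega_1/2$ and $\nu>\omega_1/2$. Define
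\begin{align*}
X(k)&=\tilde W(Q_0k)+W_1(k-Q_0k),\\
Z(k)&=\sqrt2\,\tilde W(Q_+k)+(W_2+\im W_3)(k-Q_+k).
\end{align*}
Computing covariances shows that $X$ is a real white noise, $Z$ is a complex white noise with standard real and imaginary parts, and the two are independent. Put
\[
V(\theta)=\big(X(\psi),\,Z(\psi e^{\im\omega y})\big)\in\mathbb R\times\mathbb C .
\]

The inner products of $x$ with the three normalized regressors differ from the coordinates of $V$ by Gaussian fields of variance $O(L^{-\eta})$. These fields have $\epsilon$-covering numbers $(L/\epsilon)^{O(1)}$. Dudley's bound \cite{Dudley} says that such a field, with standard deviation at most $\epsilon_0$, has expected supremum $\lesssim\epsilon_0\sqrt{\ln(L/\epsilon_0)}$. Consequently, uniformly on the core,
\begin{equation}\label{reduce}
|P_\theta x|=|V(\theta)|+o_p(1/u).
\end{equation}
The same estimates and the second part of (\ref{dgp}) show that, when the best fit lies in the core,
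\begin{equation}\label{tstats}
R=|V|^2+o_p(1),\qquad T_B=-X+o_p(1/u),\qquad |T_C|=|Z|+o_p(1/u).
\end{equation}

\section{The Distribution of High Peaks}\label{peaks}

It remains to find the maximum of $|V|$ on the core, and its location. Fix a small $h$. For each dyadic class $\lambda_0\le\lambda<2\lambda_0$, lay down a lattice with step $\lambda_0h^2/u^2$ in $v$ (and in $w$ if $d=2$) and step $h/(\lambda_0u)$ in $\gamma$ and $\omega$. The lattice has $O(h^{-6}/G(u))$ points in all.

Two lattice points are \emph{neighbors} if they are at most $M$ steps apart in each coordinate. Points within $2M$ steps of the boundary of their class or of the core form a vanishing fraction. With probability tending to one none of them reaches $u$, so we ignore them.

A first-moment count would overestimate the maximum, because $X$ does not depend on $\omega$. A class with $\lambda\asymp L^a$ contains only $L^{1-a+o(1)}$ distinct kernels $\psi$. Fix $\zeta\in(0,\eta)$. By a union bound, with probability tending to one no lattice point has $X^2>(1-a+\zeta)u^2$.

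The direction of $V$ is independent of $|V|$, and $z=X/|V|$ is uniform on $[-1,1]$. So the expected number of points with $|V|\ge u$ and $|X^2/u^2-(1-a)|\le\zeta$ is $O(\zeta)+o(1)$ for fixed $h$. Up to this error, the lattice points that reach $u$ are those at which the event
\[
H_\theta=\{|V|\ge u,\ X^2\le(1-a-\zeta)u^2\}
\]
occurs. On this event $|Z|^2\ge(a+\zeta)u^2\ge\eta u^2$.

We need the local geometry of the field. Let $\bar y$ and $s^2$ be the mean and variance of the density $\psi^2$. Remove the common factor $e^{\im\omega y}$ and a constant phase, which does not affect the law of $|V|$. The kernels at a nearby $\theta'$ are then $\psi'$ and $\psi'e^{\im(\omega'-\omega)(y-\bar y)}$. To leading order their increments consist of:
\begin{itemize}
\item a term supported between the old and new positions of each moving edge;
\item the term $-(\gamma'-\gamma)(y-\bar y)\psi$;
\item in the second kernel only, the term $\im(\omega'-\omega)(y-\bar y)\psi$.
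\end{itemize}
These terms are asymptotically orthogonal in the real inner product. Their squared norms are
\begin{equation}\label{metric}
\psi(v)^2|v'-v|,\qquad \psi(w)^2|w'-w|,\qquad s^2(\gamma'-\gamma)^2,\qquad s^2(\omega'-\omega)^2 .
\end{equation}

Let $\rho_0=\langle\psi,\psi'\rangle$ and $\rho_1=|\langle\psi e^{\im\omega y},\psi'e^{\im\omega'y}\rangle|\le\rho_0$. Integration gives
\begin{equation}\label{corr}
\rho_0\lesssim\sqrt{\frac{\min(\lambda,\lambda')}{\max(\lambda,\lambda')}}\;e^{-c|v'-v|/\max(\lambda,\lambda')},
\qquad
\rho_1\lesssim\frac1{\sqrt{\lambda\lambda'}\,|\omega'-\omega|}.
\end{equation}
For points in the same block we also have
\begin{equation}\label{sep}
1-\rho_1^2\gtrsim\min\Big\{1,\ \frac{|v'-v|+|w'-w|}{\lambda}+\lambda^2\big[(\gamma'-\gamma)^2+(\omega'-\omega)^2\big]\Big\}.
\end{equation}
To see this, translate and dilate so that $v=0$ and $\lambda=1$. Near $\theta$, (\ref{sep}) follows from (\ref{metric}). Far away it follows from (\ref{corr}). In between it follows from compactness and the strict Cauchy-Schwarz inequality.

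\begin{lemma}\label{pairs}
Fix $h$ and $\zeta$. There are $\epsilon_M\to0$ as $M\to\infty$ such that, uniformly in $\theta$,
\[
\sum_{\theta'}P(H_\theta\cap H_{\theta'})\le(\epsilon_M+o(1))\,G(u),
\]
where the sum is over the lattice points in the block of $\theta$ that are not its neighbors.
\end{lemma}

\begin{proof}
Given $V=V(\theta)$, we have $V(\theta')=\Gamma V+Y$. Here $\Gamma$ multiplies $X$ by $\rho_0$ and $Z$ by a number of modulus $\rho_1$. The Gaussian vector $Y$ is independent of $V$ and has variance at most $\Delta^2=1-\rho_1^2$ in each direction. We distinguish three cases.

First let $\rho_1\ge u^{-4}$. On $H_\theta$ we have $|\Gamma V|^2\le|V|^2-\eta\Delta^2u^2$. If also $|V|\le u(1+\eta\Delta^2/8)$, then $|\Gamma V|\le u(1-\eta\Delta^2/4)$, and $H_{\theta'}$ requires $|Y|\ge\eta\Delta^2u/4$. Hence
\[
P(H_\theta\cap H_{\theta'})\le G\big(u(1+\eta\Delta^2/8)\big)+G(u)\,G(\eta\Delta u/4)\lesssim G(u)e^{-cu^2\Delta^2}.
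\]
By (\ref{corr}) there are only $u^{O(1)}$ such points, so those with $\Delta$ bounded below contribute $o(G(u))$. By (\ref{sep}), the rest contribute at most a multiple of $G(u)$ times the tail, beyond $M$ steps, of the convergent series
\[
\sum_{k\in\mathbb Z^4}\exp\{-ch^2(|k_1|+|k_2|+k_3^2+k_4^2)\}.
\]

In the other two cases we may assume $|V|\le2u$, since $G(2u)L^{1+o(1)}=o(G(u))$.

Let $\rho_1<u^{-4}\le\rho_0$. By (\ref{corr}) there are at most $L^{a+o(1)}$ such points, and they have $a'=a+o(1)$. The conditional mean of $Z(\theta')$ is $O(u^{-3})$, whereas $H_{\theta'}$ requires $|Z(\theta')|^2\ge(a'+\zeta)u^2$. This has conditional probability at most $L^{-a-\zeta+o(1)}$, so the total is $o(G(u))$.

Finally let $\rho_0<u^{-4}$. The conditional probability of $H_{\theta'}$ is at most $G(u-2u^{-3})=L^{-1+o(1)}$. A block has only $L^{1-\eta/2+o(1)}$ points, so the total is again $o(G(u))$.
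\end{proof}

Call $\theta$ a \emph{peak} if $H_\theta$ occurs and $|V(\theta)|$ exceeds its value at every other neighbor. Given $|V(\theta)|\ge u$, the excess $|V|^2-u^2$ is asymptotically exponential with mean $2$, independently of the direction $e$ of $V$.

Condition on $V(\theta)$, with $|V(\theta)|=u+O(1/u)$. At a neighbor, $\Gamma$ is the identity up to $O(u^{-2})$, and $Y=O_p(1/u)$. So $|V(\theta')|=\langle e,V(\theta')\rangle+O_p(u^{-3})$. The field $\langle e,V(\cdot)\rangle$ has unit variance. Its increment therefore has conditional mean $-|V(\theta)|/2$ times its unconditional variance, and conditioning changes the covariances of increments by only $O(u^{-4})$.

By (\ref{metric}), the differences $u(|V(\theta')|-|V(\theta)|)$ at displacements of $k$ steps are thus jointly approximated in law by
\[
\sum_{i\le d}\Big[\mathcal B_i(h_i^2k_i)-\tfrac12h_i^2|k_i|\Big]+\sum_{i=3,4}\Big[h_ik_i\xi_i-\tfrac12h_i^2k_i^2\Big].
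\]
The $\mathcal B_i$ are two-sided Brownian motions and the $\xi_i$ are standard normal, all independent, and
\[
h_1^2=\lambda_0\psi(v)^2h^2,\quad h_2^2=\lambda_0\psi(w)^2h^2,\quad h_3=\frac{sh}{\lambda_0},\quad h_4=h_3\sqrt{1-z^2}.
\]
The approximation is uniform in $\theta$ and does not involve the excess.

The sum is negative for all $k\ne0$ exactly when each bracket is negative for all $k_i\neq0$. For $i=3,4$ this means $|\xi_i|<h_i/2$, which has probability $\sim h_i/\sqrt{2\pi}$ as $h\to0$. For an edge, as $M\to\infty$, Spitzer's formula gives the probability
\[
\exp\Big\{-2\sum_{k\ge1}k^{-1}\Phi(-h_i\sqrt k/2)\Big\}\sim h_i^2/2\qquad(h\to0),
\]
where $\Phi$ is the normal distribution function. The last equivalence is the statement $\nu(0+)=1$ for Siegmund's function $\nu$ \cite{Siegmund}.

Now divide the product of these probabilities by the volume of a lattice cell and sum over the lattice. For fixed $h$ the sums are Riemann sums in each class, and they converge as $n\to\infty$. Then let $M\to\infty$, $\zeta\to0$ and $h\to0$, in that order. The mean number of peaks becomes the integral of
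\[
G(u)\cdot\frac{u^2\psi(v)^2}2\cdot\Big[\frac{u^2\psi(w)^2}2\,dw\Big]\cdot\frac{u^2s^2\sqrt{1-z^2}}{2\pi}\;dv\,d\gamma\,d\omega\,\frac{dz}2
\]
over the core and $z^2<1-a$. The factor in square brackets is present only for $d=2$.

For $d=1$ we have $\psi(v)^2\sim2\gamma$ and $s^2\sim1/(4\gamma^2)$. For $d=2$ we have
\[
\psi(v)^2\psi(w)^2=\frac{b^2}{\lambda^2\sinh^2b},\qquad s^2=\frac{\lambda^2}4\Big(\frac1{b^2}-\frac1{\sinh^2b}\Big).
\]
Their product is $m(b)=\frac14(\sinh^{-2}b-b^2\sinh^{-4}b)$. Since $d\lambda/\lambda=\ln L\,da$, the intensity in both cases is
\begin{equation}\label{intensity}
\frac{L\ln L\;u^{2d+2}G(u)}{16\pi}\,\sqrt{1-z^2}\;1_{\{a<1-z^2\}}\;\frac{dv}L\,d\omega\,da\,dz\,[m(b)\,db].
\end{equation}

The integral over $a\in(0,1)$ and $z$ is $3\pi/8$. For the integral over $b$, use $(\sinh^{-2}b)''=4\sinh^{-2}b+6\sinh^{-4}b$ and $\int_0^\infty b^2\sinh^{-2}b\,db=\pi^2/6$. Two integrations by parts give, as $\epsilon\to0$,
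\[
\int_\epsilon^\infty\frac{b^2\,db}{\sinh^4b}=\frac1\epsilon-\frac13-\frac{\pi^2}9+o(1),
\qquad\text{while}\quad
\int_\epsilon^\infty\frac{db}{\sinh^2b}=\frac1\epsilon-1+o(1).
\]
Hence $\int_{\mathbb R}m=(\pi^2-6)/18$. Since $u^2\sim2\ln L$, the mass of (\ref{intensity}) with the restrictions $\eta\le a\le1-\eta$ and $|b|\le J$ removed is asymptotic to
\[
K_d\,L(\ln L)^{d+5/2}e^{-u^2/2}=e^{-x_0/2}.
\]

We can now finish the proof of the theorem. Different blocks are independent, and each contains a peak with probability $o(1)$. By Lemma \ref{pairs}, outside an event of probability $O(\epsilon_M)+o(1)$, any two points of a block at which $H_\theta$ occurs are neighbors. In particular a block then has at most one peak.

Mark each peak by its height $|V|^2-c_n$ and by $(v/L,\omega,a,z,b)$. In the order of limits above, the marked peaks converge to a Poisson process. Its intensity is $\frac12e^{-x/2}dx$ on $x>x_0$, times the probability law obtained by normalizing (\ref{intensity}), restricted to $\eta\le a\le1-\eta$ and $|b|\le J$. The highest point of such a process has marks independent of its height.

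It remains to pass from the lattice to the best fit $\hat\theta$. We may suppose that $\hat\theta$ is in the core and that its height exceeds $x_0+1$; the probability of the contrary vanishes in the final limit below. By (\ref{reduce}), $\hat\theta$ maximizes $|V|^2$ on the core up to $o_p(1)$.

By (\ref{metric}), the lattices are $O(h/u)$-nets for the subspaces defining $V$, and these subspaces form a family of size $O(1/G(u))$. So, outside an event of probability $O(h)$, Lemma \ref{chain} gives a lattice point within $O(h/u)$ of $\hat\theta$ whose height is within $O(\sqrt h)$ of the maximum. The two highest Poisson points are that close in height with probability $O(\sqrt h)$. Otherwise our lattice point lies in the block of the highest peak, and is therefore its neighbor.

By (\ref{sep}), $\hat\theta$ and the highest peak then have the same $v/L$, $\omega$, $a$ and $b$ up to $o(1)$. They also have the same $z$ up to $o_p(1)$, because Dudley's bound makes the increments of $X$ over distances $O(1/u)$ uniformly $O_p(1)$.

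Finally let $\eta\to0$ and $J\to\infty$, using (\ref{outside}), and then let $x_0\to-\infty$. The height has the law of $\Xi$, and the marks have the law obtained by normalizing (\ref{intensity}). We have $-\ln|\gamma|/\ln L=a-\ln|b|/\ln L$, and $b$ has no atom at zero. For $d=1$, $\gamma>0$ throughout the core. Together with (\ref{tstats}) and the symmetry of $z$, this proves the theorem. \hfill$\square$

\section{Concluding Remarks}

Feigenbaum's expectation was correct. In large samples, the significance that a log-periodic search extracts from first differences does not depend on which of a broad class of noise processes generated them. The search also manufactures an exponent and a crash date. However, the same limit holds when a log-periodic trend of fixed strength is present, so an insignificant result from this search is not, by itself, strong evidence against such a trend.

The theorem has limits that should be kept in view. Its natural large parameter is $\ln\ln n$, and we have no finite-sample error bound, so we do not use it to assign a $p$ value to the 1987 data. It concerns the global fit to first differences over the range (\ref{range}), on a window chosen in advance. It does not cover fits to price levels, or windows chosen because a crash followed them.

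The proof does show where the spurious fits come from. As $n$ grows, they come from critical times ever closer to the last observation, relative to the length of the sample, and from exponents ever closer to $1/2$. A fit with these two features calls for particular caution.

\begin{thebibliography}{99}
\bibitem{F1} J. A. Feigenbaum, A statistical analysis of log-periodic precursors to financial crashes, \emph{Quant. Finance} 1 (2001) 346.
\bibitem{F2} J. A. Feigenbaum, More on a statistical analysis of log-periodic precursors to financial crashes, \emph{Quant. Finance} 1 (2001) 527.
\bibitem{JLS} A. Johansen, O. Ledoit and D. Sornette, \emph{Int. J. Theor. Appl. Finance} 3 (2000) 219.
\bibitem{SJ01} D. Sornette and A. Johansen, \emph{Quant. Finance} 1 (2001) 452.
\bibitem{Huang} Y. Huang, A. Johansen, M. W. Lee, H. Saleur and D. Sornette, arXiv:cond-mat/9911421.
\bibitem{ZS} W.-X. Zhou and D. Sornette, \emph{Int. J. Mod. Phys. C} 13 (2002) 137.
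\bibitem{JAS} K. Jeevanige, S. Ashrafi and H. Sudharshan, arXiv:2611.34948.
\bibitem{vB} H.-C. Graf v. Bothmer, \emph{Quant. Finance} 3 (2003) 370.
\bibitem{CF} G. Chang and J. Feigenbaum, \emph{Quant. Finance} 6 (2006) 15.
\bibitem{BCP} D. Br\'ee, D. Challet and P. P. Peirano, arXiv:1006.2010.
\bibitem{FDS} V. Filimonov, G. Demos and D. Sornette, \emph{Quant. Finance} 17 (2017) 1167.
\bibitem{Davies} R. B. Davies, \emph{Biometrika} 74 (1987) 33.
\bibitem{DE} D. A. Darling and P. Erd\H{o}s, \emph{Duke Math. J.} 23 (1956) 143.
\bibitem{Pickands} J. Pickands, \emph{Trans. Amer. Math. Soc.} 145 (1969) 51.
\bibitem{Kab} Z. Kabluchko, Extremes of the standardized Gaussian noise, arXiv:1007.0312.
\bibitem{SAC} J. Sharpnack and E. Arias-Castro, Exact asymptotics for the scan statistic and fast alternatives, arXiv:1409.7127.
\bibitem{Derrida} B. Derrida, \emph{J. Physique Lett.} 46 (1985) L401.
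\bibitem{SJ97} D. Sornette and A. Johansen, \emph{Physica A} 245 (1997) 411.
\bibitem{KP} J. Kuelbs and W. Philipp, \emph{Ann. Probab.} 8 (1980) 1003.
\bibitem{FZ} C. Francq and J.-M. Zako\"{\i}an, \emph{Econometric Theory} 22 (2006) 815.
\bibitem{BM} H.-C. Graf v. Bothmer and C. Meister, \emph{Physica A} 320 (2003) 539.
\bibitem{FS} V. Filimonov and D. Sornette, arXiv:1108.0099.
\bibitem{Tal} M. Talagrand, \emph{Ann. Probab.} 22 (1994) 28.
\bibitem{Dudley} R. M. Dudley, \emph{J. Funct. Anal.} 1 (1967) 290.
\bibitem{Siegmund} D. Siegmund, \emph{Sequential Analysis: Tests and Confidence Intervals}, Springer, 1985.
\end{thebibliography}

\end{document}
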